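\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\brho}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\tm}{\tilde m}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
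\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Limiting flocks under local communication]{Existence and Structure of Limiting Flocks in Euler Alignment Models with Local Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the 1D Euler alignment system on the torus with Lipschitz, singular geometric, or topological kernels, and assume communication at short range only. We show that the long time $L^1$-distance from the density to the uniform distribution is bounded by a multiple of $\|e_0\|_{L^1}$, where $e=u'+\cL_\psi\rho$. No smallness is needed. The constant has the optimal dependence on the mass and on the strength and range of communication, and for convolution kernels we find its exact value. We also prove that every global non-vacuous solution converges exponentially fast to a traveling wave, whose profile is the unique minimizer of an explicit convex functional. For Lipschitz kernels a limiting flock exists even in the presence of vacuum, and the kinetic energy relative to the mean velocity decays like $t^{-2}$. This exponent is sharp.
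\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long time behavior of the Euler alignment system on $\T=\R/2\pi\Z$,
\begin{gather}
\rho_t+(\rho u)'=0, \label{e:mass}\\
u_t+uu'=\int_\T\psi(x,y)(u(y)-u(x))\rho(y)\dd y. \label{e:vel}
\end{gather}
Primes stand for spatial derivatives, and $\psi\ge0$ is a symmetric communication kernel, to which we associate the operator
\[
\cL_\psi f(x)=\int_\T\psi(x,y)(f(y)-f(x))\dd y .
\]
The system is the hydrodynamic version of the Cucker--Smale model \cite{CS}. It conserves the mass $M=\int\rho\dd x$ and the mean velocity $\bu=M^{-1}\int\rho u\dd x$, and one expects solutions to settle into a flock:
\begin{equation}\label{e:flock}
u\to\bu,\qquad \rho(x+t\bu,t)\to\rho_\infty(x).
\end{equation}
When $\inf\psi>0$, this was established by Shvydkoy and Tadmor \cite{ST2,ST3}. Less is known for local kernels. Alignment holds if communication is strong relative to the data \cite{MPT}, and it holds at a logarithmic rate for a class of topological kernels \cite{STtopo}. For smooth local kernels, Dietert and Shvydkoy \cite{DS} proved
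\begin{equation}\label{e:DS}
\int\rho|u-\bu|^2\dd x\lesssim\frac{\ln t}{t},\qquad \|u-\bu\|_{L^\infty}\lesssim\Big(\frac{\ln t}{t}\Big)^{1/5}.
\end{equation}
These rates are too slow to produce a limiting density.

Any density together with a constant velocity forms a traveling wave, so the question arises which $\rho_\infty$ is selected by given data. Leslie and Shvydkoy \cite{LS} approached it by estimating the disorder
\begin{equation}\label{e:disorder}
\limsup_{t\to\infty}\|\rho(t)-\brho\|_{L^1},\qquad \brho=M/2\pi,
\end{equation}
in terms of the conserved quantities (see \cite{CCTT,DKRT,ST2,STtopo})
\begin{equation}\label{e:e}
e=u'+\cL_\psi\rho,\quad e_t+(ue)'=0;\qquad q=e/\rho,\quad q_t+uq'=0 .
\end{equation}
For Lipschitz kernels they bounded \eqref{e:disorder} by a multiple of $\|q_0\|_{L^\infty}/(\|\psi\|_{L^1}-\|q_0\|_{L^\infty})$, provided the denominator is positive. Their bounds for singular kernels grow superlinearly in $\|q_0\|_{L^\infty}$ and, in part of the parameter range, also require smallness. Related estimates were later obtained for unidirectional flows \cite{Lear} and for adaptive communication strength \cite{STe}. Here we prove the sharp form of the estimates of \cite{LS}, establish \eqref{e:flock} for local kernels, and identify $\rho_\infty$.

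We work with the kernels of \cite{LS}. Let $h\ge0$ be an even Lipschitz function on $\T$ with $h\ge\lambda>0$ on $[-R,R]$, where $0<R\le\pi$. Integrals in $y$ are taken over $|y-x|\le\pi$, as principal values when necessary. The two classes are:
\begin{itemize}
\item Lipschitz kernels, $\psi(x,y)=h(x-y)$;
\item singular kernels, geometric ($\tau=0$) or topological ($\tau>0$), with $0<\alpha<2$:
\begin{equation}\label{e:ker}
\psi(x,y,t)=\frac{h(x-y)}{|x-y|^{1+\alpha-\tau}\,d(x,y,t)^\tau},\qquad d(x,y,t)=\Big|\int_x^y\rho(z,t)\dd z\Big|.
\end{equation}
\end{itemize}
We regard the first class as the case $\alpha=-1$, $\tau=0$ of \eqref{e:ker}. Solutions are smooth and have $M>0$. For singular kernels we assume $\rho_0>0$, as does the well-posedness theory \cite{DKRT,ST3,STtopo}. The parameters of the problem enter through the single quantity
\[
\sigma=\lambda R^{2-\alpha}\brho^{-\tau}.
\]

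Our first result is the following.

\begin{theorem}\label{t:disorder}
There are $c,C>0$, depending only on $\tau$, such that every smooth solution of \eqref{e:mass}--\eqref{e:vel} satisfies, throughout its interval of existence,
\begin{equation}\label{e:main}
\|\rho(t)-\brho\|_{L^1}\le 6e^{-c\sigma\brho t}\|\rho_0-\brho\|_{L^1}+\frac{C}{\sigma}\|e_0\|_{L^1}.
\end{equation}
Conversely, if $h\le2\lambda$ and $\supp h\subset[-2R,2R]$, there are non-uniform steady states with
\[
\|\rho-\brho\|_{L^1}\ge\frac{c(\alpha,\tau)}{\sigma}M\|q\|_{L^\infty}\ge\frac{c(\alpha,\tau)}{\sigma}\|e\|_{L^1}.
\]
\end{theorem}

Since $\|e_0\|_{L^1}\le M\|q_0\|_{L^\infty}$, the disorder is at most linear in $\|q_0\|_{L^\infty}$ for all data and all $\alpha,\tau$. The case $e_0=0$ gives the exponential relaxation of \cite[Theorem 1.1]{LS}, now with no dependence on $\|\rho_0\|_{L^2}$ or $\|\rho_0\|_{L^\infty}$.

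To describe the limiting flock, suppose $\rho_0>0$ and label the particles by mass:
\[
X_t(m,t)=u(X(m,t),t),\qquad \int_0^{X(m,0)}\rho_0\dd x=m,\qquad m\in\R .
\]
Let $F$ be the $M$-periodic function of mean zero with $F'(m)=q_0(X(m,0))$. For $z,s>0$ put
\[
\phi(z,s)=h(z)z^{\tau-1-\alpha}s^{-\tau}\mathbf 1_{z\le\pi},\qquad U(z,s)=\int_{s/\brho}^z(z-\zeta)\phi(\zeta,s)\dd\zeta .
\]
Let $\cX$ be the set of nondecreasing Lipschitz functions $Y$ with $Y(m+M)=Y(m)+2\pi$. If $\tau\le\alpha$, we also require $Y$ to have a Lipschitz inverse. With $\Delta_sY(m)=Y(m+s)-Y(m)$, define on $\cX$ the convex functional
\[
\cE[Y]=\int_0^M\!\!\int_0^M U(\Delta_sY(m),s)\dd s\dd m-\int_0^MFY\dd m .
\]

\begin{theorem}\label{t:flock}
Let $(\rho,u)$ be a global smooth solution with $\rho_0>0$. There are $C,\delta>0$ for which the following statements hold.
\begin{enumerate}
\item[(i)] The density is bounded away from zero on $\T\times[0,\infty)$, and $\|u(t)-\bu\|_{L^\infty}\le Ce^{-\delta t}$.
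\item[(ii)] The functional $\cE$ has exactly one minimizer $X_\infty\in\cX$ with $\int_0^MX_\infty\dd m=\int_0^MX(m,0)\dd m$, and
\[
\|X(\cdot,t)-t\bu-X_\infty\|_{H^1(0,M)}\le Ce^{-\delta t}.
\]
Let $\rho_\infty$ be the image on $\T$ of Lebesgue measure on $[0,M]$ under $X_\infty$. Then
\begin{equation}\label{e:limit}
\rho(\cdot+t\bu,t)\rightharpoonup\rho_\infty,\qquad \lim_{t\to\infty}\|\rho(t)-\brho\|_{L^1}=\|\rho_\infty-\brho\|_{\TV}.
\end{equation}
\item[(iii)] If the density is bounded on $\T\times[0,\infty)$, then $\rho_\infty$ is H\"older continuous and
\[
\|\rho(\cdot+t\bu,t)-\rho_\infty\|_{L^\infty}\le Ce^{-\delta t}.
\]
\end{enumerate}
\end{theorem}

Thus, up to a translation, the limiting flock is determined by $q_0$ viewed as a function of mass. By \cite[Section 2.5]{LS}, the density is bounded in each of the following cases:
\begin{itemize}
\item $\psi$ is singular and $\tau\le\alpha$;
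\item $\psi$ is Lipschitz and $\min q_0>-\|\psi\|_{L^1}$;
\item $\psi$ is singular, $\tau>\alpha$, and $\|q_0\|_{L^\infty}<\lambda M^{-\tau}R^{\tau-\alpha}/(\tau-\alpha)$.
\end{itemize}
Parts (i) and (ii) also cover solutions that concentrate mass in infinite time. For Lipschitz kernels we can allow vacuum as well.

\begin{theorem}\label{t:vacuum}
Let $\psi$ be Lipschitz and let $(\rho,u)$ be a global smooth solution with $\rho_0\ge0$. Then \eqref{e:limit} holds for some measure $\rho_\infty$, and
\begin{equation}\label{e:rates}
\int_\T\rho|u-\bu|^2\dd x\le\frac{\pi^2M}{t^2},\qquad \|u(t)-\bu\|_{L^\infty}\le\frac{C}{t^{2/3}}.
\end{equation}
If $e_0\le Q\rho_0$ for some constant $Q$, then $\|u(t)-\bu\|_{L^\infty}$ decays exponentially. In general, no exponent larger than $2$ is valid in the first bound for all Lipschitz kernels.
\end{theorem}

Both rates improve on \eqref{e:DS}. Finally, for convolution kernels we compute the best constant in the disorder estimate.

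\begin{theorem}\label{t:best}
Let $\tau=0$, and let $\cK$ be the distribution of mean zero with $-\cL_\psi\cK=\delta_0-\frac1{2\pi}$. Then every global smooth solution satisfies
\[
\lim_{t\to\infty}\|\rho(t)-\brho\|_{L^1}\le\Gamma\|e_0\|_{L^1},\qquad \Gamma=\frac12\sup_{a\in\T}\|\cK-\cK(\cdot-a)\|_{\TV}\le\frac C\sigma .
\]
For each such kernel, the inequality fails with any constant smaller than $\Gamma$.
\end{theorem}

For example, a constant kernel has $\Gamma=1/\|\psi\|_{L^1}$.

\begin{remark}
Several of our tools come from earlier work. The reduction of 1D alignment dynamics to a first order equation was used on the line in \cite{HKPZ,Les,LLST,LT} to study clusters and mass concentration. Its gradient flow structure appears in \cite{PP,Gal}. Mass coordinates and the first order reduction for topological kernels are due to Leslie and Peszek \cite{LP}, who analyze the long time behavior for kernels that depend on $d$ alone. Testing with truncations is a standard device for elliptic equations with $L^1$ data \cite{BG}. The main new ingredients are the coercivity estimate of Lemma~\ref{l:diss} and the lower bound on the density in Lemma~\ref{l:lower}.

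Some questions are left open. For $\tau>0$ we find the best constant only up to a factor depending on $\alpha$ and $\tau$. We do not know whether the exponent $2/3$ in \eqref{e:rates} is optimal. We do not address global existence.
\end{remark}

\section{Proofs of the results}

By Galilean invariance we assume $\bu=0$. For Lipschitz $f$ and smooth $g$, the symmetry of $\psi$ gives
\begin{equation}\label{e:sym}
\int_\T f\cL_\psi g\dd x=-\frac12\int_{\T^2}\psi(x,y)(f(x)-f(y))(g(x)-g(y))\dd x\dd y .
\end{equation}
In particular $\int e\dd x=0$. By \eqref{e:e}, the norm $\|e\|_{L^1}$ is conserved. The continuity equation yields, for any $C^1$ function $H$,
\begin{equation}\label{e:renorm}
\ddt\int_\T H(\rho)\dd x=\int_\T\big(\rho H'(\rho)-H(\rho)\big)(\cL_\psi\rho-e)\dd x .
\end{equation}
Differential inequalities for maxima and minima are understood for a.e.\ $t$.

\subsection{A truncated entropy}
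The argument of \cite{LS} uses $H=\rho\log\rho$, and so needs an upper bound on the density. We avoid this by making $\rho H'-H$ bounded. For $0<K\le\brho$ set
\[
H_K(r)=\frac1K\int_{\brho}^{\brho+K}\Big(\frac rk-1\Big)_+\dd k,\qquad
f=\rho H_K'(\rho)-H_K(\rho)=\min\Big\{1,\frac{(\rho-\brho)_+}{K}\Big\},
\]
and
\[
\cH_K=\brho\int_\T H_K(\rho)\dd x,\qquad E=\int_\T(\rho-\brho)_+\dd x=\frac12\|\rho-\brho\|_{L^1}.
\]
Since $(r-\brho-K)_+/2\le\brho H_K(r)\le(r-\brho)_+$, we have
\begin{equation}\label{e:equiv}
\cH_K\le E\le2\pi K+2\cH_K .
\end{equation}
Let $\Theta(x,y)=(f(x)-f(y))(\rho(x)-\rho(y))\ge0$. As $0\le f\le1$ and $\int e\dd x=0$, the identities \eqref{e:sym} and \eqref{e:renorm} give
\begin{equation}\label{e:entropy}
\dot\cH_K\le\brho\Big(\frac12\|e_0\|_{L^1}-D_K\Big),\qquad D_K=\frac12\int_{\T^2}\psi\,\Theta\dd x\dd y .
\end{equation}

\subsection{Coercivity of the dissipation}
A topological kernel is weak where the density is large. We therefore start from an interval of small mass, and show that small dissipation propagates this property around the circle.

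\begin{lemma}\label{l:diss}
There is $c_1=c_1(\tau)>0$ such that $0<K\le\brho$ and $D_K\le c_1\sigma K$ imply $E\le10K$.
\end{lemma}

\begin{proof}
Put $\eps=10^{-5}$ and $c_1=32^{-\tau}\eps/12$. The function $S(a)=\int_a^{a+R}\rho\dd x$ has mean $\brho R$, so $S(a_0)\le\brho R$ for some $a_0$. Let $b$ be the largest number in $(a_0,a_0+2\pi]$ such that $S\le4\brho R$ on $[a_0,b]$. Choose $a_0<\dots<a_n=b$ with all steps equal to $R/2$, except for the last one, which may be shorter. Then $n\le5\pi/R$. The intervals $I_j=[a_j,a_j+R]$ cover almost every point of $\T$ at most six times.

If $x,y\in I_j$ and $|x-y|\ge R/8$, then
\[
\psi(x,y)\ge\lambda(R/8)^\tau R^{-1-\alpha}(4\brho R)^{-\tau}=32^{-\tau}\sigma R^{-3}.
\]
Let $J_j$ be the integral of $\Theta$ over the set of such pairs. It follows that
\begin{equation}\label{e:sumJ}
\sum_jJ_j\le12\cdot32^\tau\sigma^{-1}R^3D_K\le\eps KR^3 .
\end{equation}
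We use three pointwise bounds, each immediate from the definition of $f$:
\begin{equation}\label{e:three}
\Theta\ge K|f(x)-f(y)|^2,\qquad \Theta\ge(\brho-\rho(x))_+f(y),\qquad \Theta\ge(\rho(x)-\brho-K)_+(1-f(y)).
\end{equation}

Let $p_j$ be the average of $f$ over $I_j$. Given $x,y\in I_j$, the points $z\in I_j$ at distance at least $R/8$ from both form a set of measure at least $R/2$. Average the inequality
\[
|f(x)-f(y)|^2\le2|f(x)-f(z)|^2+2|f(y)-f(z)|^2
\]
over these $z$, and integrate in $x$ and $y$. With the first bound in \eqref{e:three} we obtain
\[
\int_{I_j}|f-p_j|^2\dd x\le\frac{4J_j}{KR}.
\]
Since $|I_j\cap I_{j+1}|\ge R/2$, this gives $|p_j-p_{j+1}|^2\le16(J_j+J_{j+1})/(KR^2)$. By \eqref{e:sumJ} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:osc}
|p_j-p_0|^2\le32n\eps R\le160\pi\eps<\frac1{36}.
\end{equation}

We claim that $p_0<1/3$. Otherwise, for every $x\in I_0$, the integral of $f$ over $\{y\in I_0:|y-x|\ge R/8\}$ is at least $R/12$. The second bound in \eqref{e:three} then gives
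\[
\int_{I_0}(\brho-\rho)_+\dd x\le\frac{12J_0}R\le12\eps KR^2<\frac{KR}3\le K\int_{I_0}f\dd x\le\int_{I_0}(\rho-\brho)_+\dd x,
\]
which contradicts $S(a_0)\le\brho R$.

By \eqref{e:osc}, we now have $p_j\le1/2$ for all $j$. Hence, for every $x\in I_j$, the integral of $1-f$ over $\{y\in I_j:|y-x|\ge R/8\}$ is at least $R/4$. The third bound in \eqref{e:three} gives
\[
\sum_j\int_{I_j}(\rho-\brho-K)_+\dd x\le4\eps KR^2\le KR .
\]
In particular $S(b)\le(\brho+2K)R<4\brho R$, which forces $b=a_0+2\pi$. So the $I_j$ cover $\T$, and $E\le2\pi K+KR\le10K$.
\end{proof}

\subsection{The disorder estimate}
We now prove Theorem~\ref{t:disorder}. Fix any $K_0>\|e_0\|_{L^1}/(c_1\sigma)$, and let $K_0\le K\le\brho$. Whenever $\cH_K>10K$, we have $D_K>c_1\sigma K$ by \eqref{e:equiv} and Lemma~\ref{l:diss}. Then \eqref{e:entropy} gives $\dot\cH_K\le-\frac12c_1\sigma\brho K$. Integrating and using \eqref{e:equiv} again, we find for $t\ge t_1$
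\[
E(t)\le2\pi K+2\max\Big\{10K,\ E(t_1)-\frac12c_1\sigma\brho K(t-t_1)\Big\}.
\]
Suppose $E(t_1)\le A$ with $54K_0\le A\le M$. Take $K=A/54$ and $T=108/(c_1\sigma\brho)$. The last inequality gives
\[
E(t)\le3A\quad\text{for }t\ge t_1,\qquad E(t)\le A/2\quad\text{for }t\ge t_1+T .
\]
If $54K_0\le M$, apply this with $t_1=nT$ and $A=A_n=\max\{2^{-n}E(0),54K_0\}$. By induction $E(nT)\le A_n$, and therefore
\[
E(t)\le6\cdot2^{-t/T}E(0)+162K_0 .
\]
If $54K_0>M$, the same bound holds because $E\le M$. Letting $K_0$ decrease to $\|e_0\|_{L^1}/(c_1\sigma)$ proves \eqref{e:main}.

For the converse, take $u=0$ and $\rho=\brho(1+\eps\cos x)$ with $0<\eps\le1/2$. Then
\[
\psi(x,x+z)=h(z)|z|^{-1-\alpha}\rho(x)^{-\tau}(1+O(|z|)),\qquad \rho(x+z)-\rho(x)=\rho'(x)z+O(\eps\brho z^2).
\]
The leading term of the product is odd in $z$. Hence
\[
|e|=|\cL_\psi\rho|\le C\eps\brho^{1-\tau}\int_\T h(z)|z|^{1-\alpha}\dd z\le C(\alpha,\tau)\eps\brho\sigma .
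\]
Thus $\|q\|_{L^\infty}\le C(\alpha,\tau)\eps\sigma$, while $\|\rho-\brho\|_{L^1}=2\eps M/\pi$. This completes the proof.

\subsection{Lower bound on the density and alignment}
Let $N$ be the smallest odd integer with $\ell=2\pi/N\le R/3$, and put $B_j=[2j\ell,(2j+1)\ell]$ for $j\in\Z/N\Z$. Because $N$ is odd, these cells tile $\T$. Points of $B_j$ and $B_{j+1}$ are at distance between $\ell$ and $R$, and $d\le M$. So
\begin{equation}\label{e:kappa}
\psi\ge\kappa:=\lambda\ell^\tau R^{-1-\alpha}M^{-\tau}\quad\text{on }B_j\times B_{j+1}.
\end{equation}
We write $\mu_j=\int_{B_j}\rho\dd x$.

\begin{lemma}\label{l:lower}
If $\rho_0>0$, then $W:=\sup_{x,t}1/\rho(x,t)$ is finite.
\end{lemma}

\begin{proof}
Let $Q=\max q_0\ge0$ and $\cV=\int\rho^{-1}\dd x$. Taking $H(r)=1/r$ in \eqref{e:renorm}, we get
\begin{equation}\label{e:V}
\dot\cV=2\int_\T q\dd x-\cD\le4\pi Q-\cD,\qquad \cD=\int_{\T^2}\psi(x,y)\frac{|\rho(x)-\rho(y)|^2}{\rho(x)\rho(y)}\dd x\dd y .
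\end{equation}
Put $\nu_j=\int_{B_j}\rho^{-1}\dd x$, so that $\mu_j\nu_j\ge\ell^2$. Expanding the square and using \eqref{e:kappa},
\[
\cD\ge\kappa(\mu_j\nu_{j+1}+\mu_{j+1}\nu_j-2\ell^2)\quad\text{for every }j .
\]
Suppose that $\cD\le4\pi Q+\kappa\ell^2$ at some time, and let $\Lambda=3+4\pi Q/(\kappa\ell^2)$. Then $\mu_j\nu_{j+1}\le\Lambda\ell^2$, and hence $\mu_j\le\Lambda\mu_{j+1}$, for all $j$. Some cell has mass at least $M/N$, so all cells have mass at least $\Lambda^{1-N}M/N$. Consequently $\nu_j\le\Lambda^N\ell^2N/M$ and
\[
\cV\le\cV_*:=4\pi^2\Lambda^N/M .
\]
We conclude that $\dot\cV\le-\kappa\ell^2$ whenever $\cV>\cV_*$. Thus $\cV\le\max\{\cV(0),\cV_*\}$ for all time, and $\mu_j\ge\ell^2/\cV\ge\mu$ for some constant $\mu>0$.

Let $w_+(t)=\max_x1/\rho$ be attained at $x\in B_j$. The integrand of $\cL_\psi\rho(x)$ is nonnegative there, so $\cL_\psi\rho(x)\ge\kappa(\mu_{j+1}-\ell\rho(x))$. Hence
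\[
\dot w_+=w_+u'(x)=q(x)-w_+\cL_\psi\rho(x)\le Q+\kappa\ell-\kappa\mu w_+ ,
\]
and $w_+$ is bounded.
\end{proof}

The next lemma is a connectivity argument of a familiar kind; compare \cite{MPT,Sh}. It needs no upper bound on the density.

\begin{lemma}\label{l:align}
If $\mu_j(t)\ge\mu>0$ for all $j$ and all large $t$, then $\|u(t)\|_{L^\infty}$ decays exponentially.
\end{lemma}

\begin{proof}
Let $\cT=\int\rho u^2\dd x$, and let $u_j$ be the $\rho$-weighted average of $u$ over $B_j$. By \eqref{e:kappa}, for large $t$,
\[
\dot\cT=-\int_{\T^2}\psi\,|u(x)-u(y)|^2\rho(x)\rho(y)\dd x\dd y\le-\kappa\sum_j\Big(\mu\int_{B_j}\rho|u-u_j|^2\dd x+\mu^2|u_j-u_{j+1}|^2\Big).
\]
Since $\bu=0$, we also have
\[
\cT\le\int_\T\rho|u-u_1|^2\dd x\le\sum_j\int_{B_j}\rho|u-u_j|^2\dd x+MN\sum_j|u_j-u_{j+1}|^2 .
\]
Hence $\dot\cT\le-\kappa\mu^2\cT/(MN)$. If $u_+=\max_xu\ge0$ is attained in $B_j$, then
\[
\dot u_+\le\kappa\int_{B_{j+1}}\rho(u-u_+)\dd y\le\kappa\sqrt{M\cT}-\kappa\mu u_+ .
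\]
So $u_+$ decays exponentially. The minimum is treated in the same way.
\end{proof}

The two lemmas prove part (i) of Theorem~\ref{t:flock}.

\subsection{Identification of the limit}
Let $\rho_0>0$, and write
\[
v(m,t)=u(X(m,t),t),\qquad w(m,t)=X'(m,t)=1/\rho(X(m,t),t).
\]
Since $X_t=v$ decays exponentially, $X(\cdot,t)$ has a uniform limit $X_\infty$, and
\begin{equation}\label{e:Xconv}
\|X(t)-X_\infty\|_{L^\infty}\le Ce^{-\delta t}.
\end{equation}
This gives the weak convergence in \eqref{e:limit}. The integral $\int_0^MX\dd m$ is conserved. We have $w\le W$, and for $\tau\le\alpha$ the density is also bounded above \cite[Section 2.5]{LS}. Hence $X_\infty\in\cX$.

For $Y\in\cX$ we have $|\partial_zU(\Delta_sY,s)|\le Cs^{-\alpha}$ and $0\le U(\Delta_sY,s)\le Cs^{1-\alpha}$. The constant depends on $Y$ only through its Lipschitz constant and, if $\tau\le\alpha$, that of its inverse. Therefore $\cE[Y]$ is finite, and so is
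\[
\cB[Y,\varphi]=\int_0^M\!\!\int_0^M\partial_zU(\Delta_sY,s)\,\Delta_s\varphi\dd s\dd m
\]
for every $M$-periodic Lipschitz function $\varphi$.

In mass coordinates $d(X(m),X(m+s))=s$ for $s>0$, and $q(X(m,t),t)=F'(m)$. Test $e=u'+\cL_\psi\rho$ against $\varphi\circ X^{-1}$, with $\varphi$ smooth and $M$-periodic. Using \eqref{e:sym} and changing variables, we obtain
\begin{equation}\label{e:weakw}
\int_0^MF'\varphi\dd m=\int_0^Mv'\varphi\dd m+\int_0^M\!\!\int_0^M\phi(\Delta_sX,s)\,\Delta_sw\,\Delta_s\varphi\dd s\dd m .
\end{equation}
Now $\phi(\Delta_sX,s)\Delta_sw=\partial_m[\partial_zU(\Delta_sX,s)]$. Integrating by parts in $m$ gives
\begin{equation}\label{e:gradflow}
\int_0^Mv\varphi\dd m+\cB[X(t),\varphi]=\int_0^MF\varphi\dd m
\end{equation}
for all smooth $\varphi$ of mean zero. Every term vanishes for constant $\varphi$, so by approximation \eqref{e:gradflow} holds for all periodic Lipschitz $\varphi$. Letting $t\to\infty$, dominated convergence gives $\cB[X_\infty,\varphi]=\int_0^MF\varphi\dd m$.

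Given $Y\in\cX$, take $\varphi=Y-X_\infty$. Then
\[
\cE[Y]-\cE[X_\infty]=\int_0^M\!\!\int_0^M\big[U(\Delta_sY,s)-U(\Delta_sX_\infty,s)-\partial_zU(\Delta_sX_\infty,s)\Delta_s\varphi\big]\dd s\dd m\ge0,
\]
because $U(\cdot,s)$ is convex. For small $s$ both increments lie in $[0,R]$, where $U(\cdot,s)$ is strictly convex. So equality forces $\Delta_s\varphi=0$ for all small $s$, which means that $\varphi$ is constant. This identifies $X_\infty$ as the unique normalized minimizer.

\subsection{Convergence of the density}
We show next that $w$ converges to $w_\infty=X_\infty'$ exponentially in $L^2(0,M)$. The rate $\delta$ may be decreased along the way.

\subsubsection{Case of Lipschitz kernels}
Here $w_t=u'/\rho$ takes the form
\[
w_t=F'+\|\psi\|_{L^1}-\beta w,\qquad \beta(m,t)=\int_0^M\psi(X(m,t)-X(\tm,t))\dd\tm\ge\kappa\mu .
\]
By \eqref{e:Xconv}, $\beta$ converges uniformly and exponentially to a positive Lipschitz function $\beta_\infty$. Hence $w$ converges uniformly and exponentially, and its limit $w_\infty=(F'+\|\psi\|_{L^1})/\beta_\infty$ is Lipschitz.

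\subsubsection{Case of singular kernels}
In mass coordinates, the quantities in \eqref{e:V} are
\[
\cV=\|w\|_{L^2}^2,\qquad \cD=2\int_0^M\!\!\int_0^M\phi(\Delta_sX,s)|\Delta_sw|^2\dd s\dd m .
\]
Since $\cV$ is bounded, \eqref{e:V} gives $\int_{t}^{t+1}\cD\le C$ for all $t$. Divide $[0,M]$ into equal intervals $I$ of length $r\le R/W$, and let $\Pi$ be the orthogonal projection onto functions that are constant on each $I$. Then
\[
\|w-\Pi w\|_{L^2}^2=\frac1{2r}\sum_I\int_{I\times I}|w(m)-w(\tm)|^2\dd m\dd\tm .
\]
Fix $\eta>0$. On pairs with $|X(m)-X(\tm)|\ge\eta r$, the kernel is at least $\lambda\eta^\tau(Wr)^{-1-\alpha}$. On the remaining pairs we use $|w(m)-w(\tm)|^2\le W(w(m)+w(\tm))$, together with
\[
\int_{\{\tm:\,|X(m)-X(\tm)|<\eta r\}}w(\tm)\dd\tm\le2\eta r .
\]
Altogether,
\begin{equation}\label{e:proj}
\|w-\Pi w\|_{L^2}^2\le C(\eta+\eta^{-\tau}r^\alpha\cD).
\end{equation}

For large $t$, choose $r$ comparable to $e^{-\delta t/2}$, and put $\theta=r^{\alpha/3}$ and $\eta=\theta^{1/(1+\tau)}$. Note that $r\le\theta\le\eta$. The values of $\Pi w$ are difference quotients of $X$, so \eqref{e:Xconv} gives
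\begin{equation}\label{e:Pi}
\|\Pi w(t_1)-\Pi w(t_2)\|_{L^\infty}\le Ce^{-\delta t}/r\le Cr\qquad\text{for }t_1,t_2\ge t-1 .
\end{equation}
Given $t_2\ge t$, pick $t_1\in[t_2-\theta,t_2]$ with $\cD(t_1)\le C/\theta$. By \eqref{e:proj}, $\|w(t_1)-\Pi w(t_1)\|_{L^2}^2\le C\eta$. By \eqref{e:V}, $\cV(t_2)\le\cV(t_1)+4\pi Q\theta$. Using \eqref{e:Pi}, we obtain
\[
\|w(t_2)-\Pi w(t_2)\|_{L^2}^2=\cV(t_2)-\|\Pi w(t_2)\|_{L^2}^2\le\|w(t_1)-\Pi w(t_1)\|_{L^2}^2+C(\theta+r)\le C\eta .
\]
This holds for all $t_2\ge t$, including $t_2=t$. One more application of \eqref{e:Pi} gives $\|w(t_2)-w(t)\|_{L^2}\le C\sqrt\eta$, and the right side is exponentially small in $t$.

\subsubsection{Convergence of the disorder}\label{s:norm}
For both classes of kernels, we now have
\[
\frac12\|\rho(t)-\brho\|_{L^1}=\int_0^M(1-\brho w)_+\dd m\longrightarrow\int_0^M(1-\brho w_\infty)_+\dd m .
\]
For any compact $A\subset(0,M)$,
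\[
\int_A(1-\brho w_\infty)\dd m\le\rho_\infty(X_\infty(A))-\brho\,|X_\infty(A)|\le\frac12\|\rho_\infty-\brho\|_{\TV}.
\]
So the limit is at most $\frac12\|\rho_\infty-\brho\|_{\TV}$. The opposite inequality follows from weak lower semicontinuity. This completes the proof of part (ii) of Theorem~\ref{t:flock}.

\subsubsection{Uniform convergence}
Suppose that the density is bounded, so that $w\ge c>0$. It suffices to show that $w_\infty$ is H\"older continuous and that $w\to w_\infty$ exponentially in $L^\infty$. Indeed, $\rho_\infty=(1/w_\infty)\circ X_\infty^{-1}$ is then H\"older continuous, and
\[
|\rho(X,t)-\rho_\infty(X)|\le|1/w-1/w_\infty|+|\rho_\infty(X_\infty)-\rho_\infty(X)|
\]
is exponentially small. For Lipschitz kernels both facts were proved above.

For singular kernels we use the following consequence of \cite[Theorem 1.5]{KW} and scaling. Let $k(t;m,\tm)$ be symmetric and bounded above and below by positive multiples of $|m-\tm|^{-1-\alpha}$. Let $g$ be a bounded weak solution of
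\begin{equation}\label{e:linear}
g_t=\int_\R k(t;m,\tm)(g(\tm)-g(m))\dd\tm
\end{equation}
on $\R\times[t_0-(4r)^\alpha,t_0]$. Then $|g(m,t_0)-g(\tm,t_0)|\le C\|g\|_{L^\infty}(|m-\tm|/r)^\gamma$, where $C,\gamma>0$ depend only on $\alpha$ and the bounds on $k$.

Take $k=\psi(X(m),X(\tm))$ for $|m-\tm|\le R/W$, and $k=|m-\tm|^{-1-\alpha}$ otherwise. Since $c\le w\le W$, this kernel satisfies the required bounds uniformly in time. By \eqref{e:weakw} and $w_t=v'$, the function $w$ solves \eqref{e:linear} with a uniformly bounded source. Let $g$ be the periodic solution of \eqref{e:linear} that equals $w$ at time $t_0-(4r)^\alpha$. It exists, with $g_t\in L^2_{\mathrm{loc}}$, by the standard variational theory, since $|\partial_tk|\le Ck$ on bounded time intervals. The maximum principle gives $|g|\le W$ and $|w-g|\le Cr^\alpha$. Thus, for $t_0\ge4^\alpha$ and $r\le1$,
\[
|w(m,t_0)-w(\tm,t_0)|\le Cr^\alpha+C(|m-\tm|/r)^\gamma .
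\]
The choice $r=|m-\tm|^{1/2}$ shows that $w$ is H\"older continuous uniformly in time. Interpolation with the $L^2$ convergence finishes the proof of Theorem~\ref{t:flock}.

\subsection{Solutions with vacuum}
We turn to Theorem~\ref{t:vacuum}. Here we label particles by their initial position: $Z_t(a,t)=u(Z(a,t),t)$ and $Z(a,0)=a$. Write $v=Z_t$, and let $\|\cdot\|$ be the norm of $L^2([0,2\pi],\rho_0\dd a)$. The periodic function $Z(a,t)-a$ has oscillation at most $2\pi$, and its mean with respect to $\rho_0$ is zero. Hence
\begin{equation}\label{e:Zbound}
|Z(a,t)-a|\le2\pi,\qquad\|Z(t)-Z(0)\|^2\le\pi^2M .
\end{equation}

\subsubsection{Rates of alignment}
Extend $\psi$ periodically, and let $V$ be an even function with $V''=\psi$. Integrating \eqref{e:vel} along trajectories gives
\[
v(a,t)=F_0(a)-\int_0^{2\pi}V'(Z(a,t)-Z(b,t))\rho_0(b)\dd b
\]
with $F_0$ independent of time. In other words $Z_t=-\nabla\cF(Z)$, where
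\[
\cF(Z)=\frac12\int_0^{2\pi}\!\!\int_0^{2\pi}V(Z(a)-Z(b))\rho_0(a)\rho_0(b)\dd a\dd b-\int_0^{2\pi}F_0Z\rho_0\dd a
\]
is convex and has a Lipschitz gradient. We follow the classical argument for such flows \cite{Br}. By \eqref{e:Zbound}, $\cF$ is bounded along the orbit, so $\int_0^\infty\|v\|^2\dd t<\infty$. By Helly's theorem there are $t_n\to\infty$ such that $\|v(t_n)\|\to0$ and $Z(\cdot,t_n)$ converges pointwise to a nondecreasing function $Z_\infty$. Then $\nabla\cF(Z_\infty)=0$, so $Z_\infty$ minimizes $\cF$. Convexity gives
\[
\frac12\ddt\|Z-Z_\infty\|^2\le\cF(Z_\infty)-\cF(Z)\le0 .
\]
Therefore $\|Z(t)-Z_\infty\|\to0$, and $\rho(t)$ converges weakly to the image $\rho_\infty$ of $\rho_0\dd a$ under $Z_\infty$. Moreover $\ddt\cF(Z)=-\|v\|^2$ and $\|v\|$ is nonincreasing. It follows that
\[
\frac12\|Z-Z_\infty\|^2+t\big(\cF(Z)-\cF(Z_\infty)\big)+\frac{t^2}2\|v\|^2
\]
is nonincreasing. With \eqref{e:Zbound}, this gives $t^2\|v\|^2\le\pi^2M$, the first bound in \eqref{e:rates}.

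Since $2v(a)(v(b)-v(a))\le v(b)^2/2$, along every trajectory we have
\[
\partial_tv(a,t)^2\le\frac12\|\psi\|_{L^\infty}\|v\|^2\le C_0t^{-2}.
\]
Let $t\ge8$. Throughout the time interval $[t-t^{2/3},t]$, the square of the velocity is at least $v(a,t)^2-4C_0t^{-4/3}$. If this number is positive, the velocity does not change sign on that interval. By \eqref{e:Zbound}, the particle moves by at most $4\pi$. Hence $v(a,t)^2\le(16\pi^2+4C_0)t^{-4/3}$, which is the second bound in \eqref{e:rates}.

\subsubsection{Convergence of the disorder}
The quantity $G=u'+\psi*\rho=e+\|\psi\|_{L^1}\rho$ obeys the continuity equation. Therefore
\begin{equation}\label{e:gap}
v(b,t)-v(a,t)=\int_a^bG_0\dd x-\int_{Z(a,t)}^{Z(b,t)}\psi*\rho\dd x .
\end{equation}
Passing to the limit along $t_n$, we obtain $\int_{Z_\infty(a)}^{Z_\infty(b)}\psi*\rho_\infty\dd x=\int_a^bG_0\dd x$. The function $\psi*\rho_\infty$ is continuous and positive on $\supp\rho_\infty$. This support contains the one-sided limits of $Z_\infty$ at every point of the open set $\Omega=\{\rho_0>0\}$. It follows that $Z_\infty$ is $C^1$ on $\Omega$, with
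\[
Z_\infty'=G_0/\beta_\infty,\qquad\beta_\infty=(\psi*\rho_\infty)(Z_\infty)>0 .
\]
By monotonicity, $Z(a,t)\to Z_\infty(a)$ for every $a\in\Omega$. Differentiating \eqref{e:gap} gives $\partial_tZ'=G_0-(\psi*\rho)(Z)Z'$, so $Z'\to Z_\infty'$ pointwise on $\Omega$. By dominated convergence,
\[
\frac12\|\rho(t)-\brho\|_{L^1}=\int_0^{2\pi}(\rho_0-\brho Z')_+\dd a\longrightarrow\int_{\Omega\cap(0,2\pi)}(\rho_0-\brho Z_\infty')_+\dd a .
\]
The argument of Section~\ref{s:norm}, applied to compact sets $A\subset\Omega\cap(0,2\pi)$, shows that the limit equals $\frac12\|\rho_\infty-\brho\|_{\TV}$. This proves \eqref{e:limit}.

If $e_0\le Q\rho_0$, then $\psi*\rho\le(Q+\|\psi\|_{L^1})\rho-u'$ at all times. In the limit $\psi*\rho_\infty\le(Q+\|\psi\|_{L^1})\rho_\infty$, so $\supp\rho_\infty$ is open as well as closed. Thus $\rho_\infty$ has full support, the masses $\mu_j$ are bounded below for large $t$, and Lemma~\ref{l:align} gives exponential alignment.

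\subsubsection{Optimality of the exponent}
Let $\psi(z)=(1-|z|)_+^p$ with $p\ge1$. Let $\rho_0$ consist of two smooth bumps of mass $1$, supported in $[-\eps,0]$ and $[\frac12,\frac12+\eps]$. Choose a smooth $G_0\ge0$ that vanishes on these intervals and has integral $\|\psi\|_{L^1}$ over each complementary arc, and define $u_0$ by $u_0'=G_0-\psi*\rho_0$. Since $G_0\ge0$, the solution is global \cite{CCTT}.

For small $\eps$, we have $u'=-\psi*\rho\le-1/2$ on the images of the two intervals. So these images have length at most $\eps e^{-t/2}$, and $u$ varies by $O(\eps e^{-t/2})$ on each of them. By \eqref{e:gap}, the gap $L=Z(\frac12,t)-Z(0,t)$ satisfies, as long as $L<1$,
\[
\dot L=\|\psi\|_{L^1}-2\int_0^L\psi\dd z+O(\eps e^{-t/2})=\frac2{p+1}(1-L)^{p+1}+O(\eps e^{-t/2}).
\]
Let $\xi$ solve $\dot\xi=-\frac3{p+1}\xi^{p+1}$ with $\xi(0)=\frac12$, so that $\xi$ is comparable to $(1+t)^{-1/p}$. For small $\eps$, the error term is less than $\frac1{p+1}\xi^{p+1}$ in absolute value for all $t$. By comparison, $1-L\ge\xi$, and hence $\dot L\ge\frac1{p+1}\xi^{p+1}$. Since $\dot L$ is the relative velocity of the inner edges of the bumps,
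\[
\int_\T\rho|u-\bu|^2\dd x\ge ct^{-2-2/p}\qquad\text{for large }t .
\]
As $p$ is arbitrary, Theorem~\ref{t:vacuum} is proved.

\subsection{The best constant}
It remains to prove Theorem~\ref{t:best}. For $k\ne0$, the symbol $\int_\T\psi(z)(1-\cos kz)\dd z$ of $-\cL_\psi$ lies between $c$ and $Ck^2$, so $\cK$ is well defined. Let $g$ be smooth with mean zero. For small $\eps>0$, the pair
\[
\rho=\brho-\eps\cK*g,\qquad u=0
\]
is a steady state with positive density and $e=\eps g$. So any constant $\Gamma'$ for which the estimate of Theorem~\ref{t:best} holds must satisfy $\|\cK*g\|_{L^1}\le\Gamma'\|g\|_{L^1}$. Taking for $g$ the mollifications of $\delta_0-\delta_a$, we obtain $\Gamma\le\Gamma'$. Theorem~\ref{t:disorder} allows $\Gamma'=C/\sigma$ in this argument, so $\Gamma\le C/\sigma$.

Conversely, any nonzero measure $g=g_+-g_-$ of mean zero can be written as
\[
g=\frac2{\|g\|_{\TV}}\iint(\delta_x-\delta_y)\dd g_+(x)\dd g_-(y),
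\]
whence $\|\cK*g\|_{\TV}\le\Gamma\|g\|_{\TV}$. Now consider a global smooth solution. By Theorems~\ref{t:flock} and~\ref{t:vacuum}, $u\to0$ uniformly and $\rho\rightharpoonup\rho_\infty$. Thus $e=u'+\cL_\psi\rho$ converges in distributions to $g=\cL_\psi\rho_\infty$, which is therefore a measure of mean zero with $\|g\|_{\TV}\le\|e_0\|_{L^1}$. Since $\rho_\infty-\brho=-\cK*g$, we conclude from \eqref{e:limit} that
\[
\lim_{t\to\infty}\|\rho(t)-\brho\|_{L^1}=\|\cK*g\|_{\TV}\le\Gamma\|e_0\|_{L^1}.
\]

\end{document}
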